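# A short proof of the expansion at the origin of the modified wave and scattering operators for the cubic Schrödinger equation on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carles computed the cubic term in the small-data expansion of the modified wave operator, of its inverse, and of the modified scattering operator for the one-dimensional cubic Schrödinger equation, with remainder $O(\varepsilon^{5-\eta})$. We give a short proof that also constructs the operators and quotes no result from scattering theory. It consists of one trilinear lemma, one differential inequality and one contraction. It gives the optimal remainder $O(\varepsilon^5)$, under a weaker hypothesis on the asymptotic state.

## 1. Introduction

Fix $\lambda\in\mathbb R$ and consider
$$
i\partial_tu+\tfrac12\partial_x^2u=\lambda P(u),\qquad P(u)=|u|^2u,\qquad x\in\mathbb R. \tag{1}
$$
Let $U(t)=e^{it\partial_x^2/2}$, let $M(t)$ be multiplication by $e^{ix^2/2t}$, and let $\mathcal Ff(\xi)=\hat f(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}f(x)\,dx$. Write $\|\cdot\|_p$ for the $L^p$ norm and $\langle t\rangle=\sqrt{1+t^2}$. The spaces $\Sigma$ and $\mathcal K$ are defined by the norms
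$$
\|f\|_\Sigma=\|f\|_2+\|f'\|_2+\|xf\|_2,\qquad \|f\|_{\mathcal K}=\|f\|_\Sigma+\|xf\|_\Sigma .
$$
A *solution* is a continuous $\Sigma$-valued function satisfying Duhamel's formula for (1). It has *asymptotic state* $u_\pm\in L^2$ if
$$
\big\|u(t)-e^{\mp i\lambda|\hat u_\pm(x/t)|^2\log|t|}\,U(t)u_\pm\big\|_2\to0\qquad(t\to\pm\infty). \tag{2}
$$
The modified wave operators are $W_\pm:u_\pm\mapsto u(0)$, and the modified scattering operator is $S=W_+^{-1}\circ W_-$. Define
$$
\begin{aligned}
w_2(v)={}&-i\lambda\int_{-\infty}^{-1}\Big(U(-t)P(U(t)v)-\frac1{|t|}\mathcal F^{-1}P(\hat v)\Big)dt-i\lambda\int_{-1}^0U(-t)P(U(t)v)\,dt,\\
\mu_2(v)={}&-i\lambda\int_0^1U(-t)P(U(t)v)\,dt-i\lambda\int_1^\infty\Big(M(-t)\mathcal F^{-1}P\big(\widehat{M(t)v}\big)-\mathcal F^{-1}P(\hat v)\Big)\frac{dt}t .
\end{aligned}
$$

**Theorem.** *The integrals defining $\mu_2(v)$ converge absolutely in $L^2$ for $v\in\Sigma$. Those defining $w_2(v)$ converge absolutely in $\Sigma$ for $v\in\mathcal K$. There are $\rho_0,\rho_1,C>0$, depending only on $\lambda$, with the following properties.*

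**(A)** *If $\|u_0\|_\Sigma\le\rho_0$, the solution with $u(0)=u_0$ is global and has unique asymptotic states $u_\pm$. Both maps $u_0\mapsto u_\pm$ are injective on this ball, so their inverses $W_\pm$ are well defined. Moreover,*
$$
\|W_+^{-1}(u_0)-u_0-\mu_2(u_0)\|_2\le C\|u_0\|_\Sigma^5 .
$$

**(B)** *If $\|u_-\|_{\mathcal K}\le\rho_1$, then $u_-$ lies in the domain of $W_-$, and*
$$
\|W_-(u_-)-u_--w_2(u_-)\|_\Sigma\le C\|u_-\|_{\mathcal K}^5 .
$$

**(C)** *For the same $u_-$,*
$$
\|S(u_-)-u_--w_2(u_-)-\mu_2(u_-)\|_2\le C\|u_-\|_{\mathcal K}^5 .
$$

*In (A) and (C), the Fourier transform of the error obeys the same bound in $L^\infty$.*

### Previous results

Ozawa [11] constructed modified wave operators for (1), and Hayashi and Naumkin [6] proved that small solutions have asymptotic states. The two results were connected in [1, 7]. Other proofs of modified scattering include [8, 9]. Wave operators for large data are constructed in [10, 12]. Chen and Murphy [3, Proposition 4.1] expanded a differently normalized version of $W_+^{-1}$, in weak form, for Schwartz data and with error $O(\varepsilon^4)$.

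The expansions (A)–(C) are due to Carles [2, Theorem 1.2], whose proof is the only one I know. He takes $u_0=\varepsilon v_0$ and $u_-=\varepsilon v_-$ with
$$
v_0\in\Sigma,\qquad v_-\in\mathcal H=\{f:\langle x\rangle f',\ \langle x\rangle^3f\in L^2\},
$$
and obtains remainders $O(\varepsilon^{5-\eta})$ for every $0<\eta<2$, in the norms displayed above. Since $\mathcal H\subset\mathcal K$ and the correctors are homogeneous of degree three, the Theorem contains his result.

Two misprints in the arXiv text of [2] are corrected above. That text has $+1/|t|$ for $-1/|t|$ in $w_2$, and $+\lambda$ for $-i\lambda$ before the last integral in $\mu_2$. Section 6 shows that both corrections are necessary.

### What is new

The main contribution is the proof. The argument of [2] constructs the solution near $t=-\infty$ using two approximate solutions. It then matches it with Picard iterates at the time $-\varepsilon^{-\gamma}$ and cancels the resulting $\log\varepsilon$ terms. It quotes the global bounds of [6], constructs a limiting profile and a limiting phase separately, and estimates the errors by several Gronwall arguments.

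Two observations replace these steps.

* From $0$ to $\pm\infty$, we remove the phase using the current value of the profile instead of a time integral. A single inequality, (13) below, then gives the global bound, the asymptotic state and its expansion.
* From $-\infty$ to $0$, the usual bootstrap norm is a Banach algebra norm in which the nonlinearity has size $\langle t\rangle^{-1}$. One contraction therefore works on the whole half-line, and its first iterate gives the expansion.

The optimal remainder, its uniformity in the data, the $L^\infty$ bounds and the larger space $\mathcal K$ are by-products.

Several ingredients are borrowed. The splitting (5) and the bootstrap norm come from [6]; see also [9]. Solving backwards around an explicit profile goes back to [11, 7], and contractions in similar time-weighted norms appear in [5, 4]. Replacing the profile by its initial value in the trilinear remainder is the Born approximation, used in this setting in [3]. Everything we need from these works is proved below.

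## 2. The profile equation

Implicit constants depend only on $\lambda$. Primes denote derivatives in $\xi$, and dots denote derivatives in $t$.

### Norms

Set
$$
X_0=L^2\cap L^\infty,\qquad X_1=\Sigma,\qquad X_2=\{g\in\Sigma:g'\in\Sigma\},
$$
with $\|g\|_{X_0}=\|g\|_2+\|g\|_\infty$ and $\|g\|_{X_2}=\|g\|_\Sigma+\|g'\|_\Sigma$. The Fourier transform maps $\Sigma$ isometrically onto $X_1$, and $\mathcal K$ isometrically onto $X_2$. On $\Sigma$ we also use the norms
$$
\|g\|_{(t)}=\|g\|_\infty+\langle t\rangle^{-\delta}\|g\|_\Sigma,\qquad \delta=\tfrac1{20}.
$$
We have the elementary inequalities
$$
\|g\|_\infty^2\le\|g\|_2\|g'\|_2\le\tfrac14\|g\|_\Sigma^2,\qquad \|fg\|_\Sigma\le\|f\|_\infty\|g\|_\Sigma+\|f\|_\Sigma\|g\|_\infty . \tag{3}
$$
They show that $X_2\subset X_1\subset X_0$, and that $\|fg\|\le\|f\|\,\|g\|$ for each of the norms $\|\cdot\|_{X_k}$ and $\|\cdot\|_{(t)}$.

### The equation

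The *profile* of $u$ is $g(t)=\mathcal FU(-t)u(t)$. Equation (1) is equivalent to
$$
i\dot g=\lambda N_t(g),\qquad N_t(g)=\mathcal FU(-t)P\big(U(t)\mathcal F^{-1}g\big). \tag{4}
$$
The group $U(t)$ is the Fourier multiplier $e^{-it\xi^2/2}$, so it is strongly continuous on $\Sigma$, with norm at most $1+|t|$. Thus (4) is an ordinary differential equation in the algebra $\Sigma$, and the Cauchy–Lipschitz theorem applies. Solutions exist locally, are unique, and continue as long as their $\Sigma$ norm stays bounded.

Put $V_t=\mathcal FM(t)\mathcal F^{-1}$, so that $V_t^{-1}=V_{-t}$. The explicit kernel of $U(t)$ gives, for $t\ne0$,
$$
\big(U(t)\mathcal F^{-1}g\big)(x)=(it)^{-1/2}e^{ix^2/2t}(V_tg)(x/t),\qquad\text{hence}\qquad N_t(g)=|t|^{-1}V_{-t}P(V_tg).
$$
Let $\ell(t)=0$ for $|t|\le1$ and $\ell(t)=\operatorname{sgn}(t)\log|t|$ for $|t|>1$. Then $\dot\ell(t)=|t|^{-1}\mathbf 1_{|t|>1}$. Define $R_t$ by
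$$
N_t(g)=\dot\ell(t)P(g)+R_t(g). \tag{5}
$$
With this notation, the correctors are
$$
\widehat{w_2(v)}=-i\lambda\int_{-\infty}^0R_t(\hat v)\,dt,\qquad \widehat{\mu_2(v)}=-i\lambda\int_0^\infty R_t(\hat v)\,dt. \tag{6}
$$

**Lemma.** *For all $t\in\mathbb R$ and $k=0,1$,*
$$
\|N_t(f)-N_t(g)\|_{(t)}\lesssim\langle t\rangle^{-1}\big(\|f\|_{(t)}+\|g\|_{(t)}\big)^2\|f-g\|_{(t)}, \tag{7}
$$
$$
\|R_t(f)-R_t(g)\|_{X_k}\lesssim\langle t\rangle^{-5/4}\big(\|f\|_{X_{k+1}}+\|g\|_{X_{k+1}}\big)^2\|f-g\|_{X_{k+1}}. \tag{8}
$$

*Proof.* For $|t|\le1$ we have $R_t=N_t$, and $\|\cdot\|_{(t)}$ is comparable to $\|\cdot\|_\Sigma$. Both estimates then hold because $U(\pm t)$ is bounded on the algebra $\Sigma$.

Let $|t|>1$. The operator $V_t$ is unitary on $L^2$, commutes with $\partial_\xi$, and satisfies $\xi V_tg=V_t(\xi g+it^{-1}g')$. So it has norm at most $2$ on $X_1$ and on $X_2$. Since $|e^{ix^2/2t}-1|\le|x|\,|t|^{-1/2}$,
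$$
\|(V_t-1)g\|_2\le|t|^{-1/2}\|g'\|_2 .
$$
By (3), this implies $\|(V_t-1)g\|_\infty\le\sqrt2\,|t|^{-1/4}\|g'\|_2$. Applying the $L^2$ bound to $g$, $g'$ and $\xi g$, and using the formula for $\xi V_tg$, also gives $\|(V_t-1)g\|_\Sigma\lesssim|t|^{-1/2}\|g\|_{X_2}$. Therefore
$$
\|(V_t-1)g\|_{X_k}\lesssim|t|^{-1/4}\|g\|_{X_{k+1}}\quad(k=0,1),\qquad \|V_tg\|_{(t)}\lesssim\|g\|_{(t)}, \tag{9}
$$
where the last bound uses $\delta\le\frac14$.

Estimate (7) follows from that last bound, the formula $N_t(g)=|t|^{-1}V_{-t}P(V_tg)$, and the algebra property of $\|\cdot\|_{(t)}=\|\cdot\|_{(-t)}$.

For (8), write $G_j=V_tg_j$. Then $|t|R_t(g)$ is the value at $g_1=g_2=g_3=g$ of the real-trilinear map
$$
\begin{aligned}
V_{-t}(G_1\bar G_2G_3)-g_1\bar g_2g_3={}&(V_{-t}-1)(G_1\bar G_2G_3)+(G_1-g_1)\bar G_2G_3\\
&+g_1\overline{(G_2-g_2)}\,G_3+g_1\bar g_2(G_3-g_3).
\end{aligned}
$$
By (9) and the algebra properties, each term on the right has $X_k$ norm $\lesssim|t|^{-1/4}\prod_j\|g_j\|_{X_{k+1}}$. Trilinearity gives (8). ∎

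Since $N_t(0)=R_t(0)=0$, the Lemma also bounds $N_t(f)$ and $R_t(f)$. In particular, the integrals (6) converge as stated in the Theorem.

### Asymptotic states

For $\phi\in L^2$ let
$$
a_\phi(t)=e^{-i\lambda\ell(t)|\phi|^2}\phi,\qquad\text{so that}\qquad i\dot a_\phi=\lambda\dot\ell\,P(a_\phi),\quad a_\phi(0)=\phi .
$$
With $\phi=\hat u_\pm$ and $\pm t>1$, the norm in (2) equals $\|V_tg(t)-e^{-i\lambda\ell(t)|\phi|^2}V_t\phi\|_2$. Here $V_t\phi\to\phi$ in $L^2$, by dominated convergence. If $\|g(t)\|_{(t)}$ is bounded, then also $(V_t-1)g(t)\to0$ in $L^2$, by (9). For such solutions, (2) is therefore equivalent to
$$
\|g(t)-a_\phi(t)\|_2\to0\qquad(t\to\pm\infty). \tag{10}
$$
This condition determines $\phi$. Indeed, if $\|a_\phi(t)-a_\psi(t)\|_2\to0$, taking moduli gives $|\phi|=|\psi|$. The norm is then constantly equal to $\|\phi-\psi\|_2$, so $\phi=\psi$.

## 3. From $0$ to $\pm\infty$: proof of (A)

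Let $g_0=\hat u_0$ and $\rho=\|g_0\|_\Sigma$; we may assume $\rho>0$. Let $g$ be the maximal solution of (4) with $g(0)=g_0$. For $T$ in its interval of existence, let $K=K(T)$ be the supremum of $\|g(t)\|_{(t)}$ over $t$ between $0$ and $T$. Then $K$ is continuous in $T$, $K\ge\rho$, and $K(0)\le2\rho$.

For such $t$, (7) gives $\|\dot g(t)\|_\Sigma\lesssim K^3\langle t\rangle^{\delta-1}$. Hence
$$
\|g(t)\|_\Sigma\le K\langle t\rangle^\delta,\qquad \|g(t)-g_0\|_\Sigma\lesssim K^3\langle t\rangle^\delta. \tag{11}
$$
Write $R=R_t(g(t))$. By (8) and (11),
$$
\|R\|_{X_0}\lesssim K^3\langle t\rangle^{-5/4+3\delta},\qquad \|R-R_t(g_0)\|_{X_0}\lesssim K^5\langle t\rangle^{-5/4+3\delta}. \tag{12}
$$

Now set
$$
h(t)=e^{i\lambda\ell(t)|g(t)|^2}g(t).
$$
This function is continuous and piecewise $C^1$ with values in $X_0$. It satisfies $|h|=|g|$ and $h(0)=g_0$. From (4) and (5) we get $\partial_t|g|^2=2\lambda\operatorname{Im}(\bar gR)$, and then
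$$
\dot h=-i\lambda\,e^{i\lambda\ell|g|^2}\big(R-2\lambda\ell\,g\operatorname{Im}(\bar gR)\big).
$$
Thus $|\dot h+i\lambda R|\le3\lambda^2|\ell|\,|g|^2|R|$ pointwise. We have $|g|\le K$, $|\ell(t)|\lesssim\langle t\rangle^\delta$ and $-\frac54+4\delta=-1-\delta$. So (12) yields
$$
\boxed{\ \|\dot h(t)+i\lambda R_t(g_0)\|_{X_0}\lesssim K^5\langle t\rangle^{-1-\delta}.\ } \tag{13}
$$

**Global bound.** By (8), $\|R_t(g_0)\|_{X_0}\lesssim\rho^3\langle t\rangle^{-5/4}$. Integrating (13) therefore gives
$$
\|g(t)\|_\infty=\|h(t)\|_\infty\le\rho+C(K^3+K^5).
$$
Together with (11), this shows that $K\le2\rho+C(K^3+K^5)$. For small $\rho$ the value $K=3\rho$ is excluded. By continuity, $K<3\rho$ for all $T$, and the solution is global.

**Asymptotic states.** We now have $\|\dot h\|_{X_0}\lesssim\rho^3\langle t\rangle^{-1-\delta}$. So $h(t)$ has limits $\phi_\pm$ in $X_0$ as $t\to\pm\infty$, and $\|h(t)-\phi_\pm\|_{X_0}\lesssim\rho^3\langle t\rangle^{-\delta}$ for $\pm t\ge0$. Since $g=e^{-i\lambda\ell|h|^2}h$ and $|h|\le3\rho$,
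$$
\|g(t)-a_{\phi_\pm}(t)\|_2\lesssim(1+|\ell(t)|)\,\|h(t)-\phi_\pm\|_2\lesssim\rho^3\langle t\rangle^{-\delta/2}\qquad(\pm t\ge0). \tag{14}
$$
By (10), the functions $u_\pm=\mathcal F^{-1}\phi_\pm$ are the unique asymptotic states of $u$.

**Expansion.** Integrating (13) over $[0,\infty)$ and using (6), we obtain
$$
\big\|\hat u_+-\hat u_0-\widehat{\mu_2(u_0)}\big\|_{X_0}\lesssim\rho^5. \tag{15}
$$
This proves (A), except for injectivity, which is checked in Section 5.

## 4. From $-\infty$ to $0$: proof of (B) and (C)

Let $\phi=\hat u_-$ and $a=a_\phi$. Assume that $\rho=\|\phi\|_{X_2}$ is small, and in particular that $|\lambda|\rho^2\le\delta/2$. Expanding the exponential in the algebra $X_2$ gives
$$
\|a(t)-\phi\|_{X_2}\le\rho\big(e^{|\lambda\ell(t)|\rho^2}-1\big)\le\rho^3|\lambda\ell(t)|\langle t\rangle^{\delta/2}\lesssim\rho^3\langle t\rangle^\delta .
$$
Since $|a|=|\phi|\le\rho/2$, it follows that $\|a(t)\|_{(t)}\le2\rho$ for small $\rho$. Because $-\frac54+3\delta=-1-2\delta$, (8) with $k=1$ gives
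$$
\|R_t(a(t))\|_\Sigma\lesssim\rho^3\langle t\rangle^{-1-2\delta},\qquad \|R_t(a(t))-R_t(\phi)\|_\Sigma\lesssim\rho^5\langle t\rangle^{-1-2\delta}. \tag{16}
$$

By (5), $i\dot a=\lambda(N_t(a)-R_t(a))$. So $g=a+r$ solves (4) on $(-\infty,0]$ whenever $r$ is a fixed point of
$$
(\Gamma r)(t)=-i\lambda\int_{-\infty}^t\big(N_s(a+r)-N_s(a)+R_s(a)\big)\,ds,
$$
where $a$ and $r$ are evaluated at $s$. We work in the Banach space $Z$ of continuous functions $r:(-\infty,0]\to\Sigma$ with
$$
\|r\|_Z=\sup_{t\le0}\,\langle t\rangle^{2\delta}\|r(t)\|_{(t)}<\infty .
$$
The quantity $\langle t\rangle^\delta\|f\|_{(t)}=\langle t\rangle^\delta\|f\|_\infty+\|f\|_\Sigma$ is nondecreasing in $|t|$. Hence, if $F$ is piecewise continuous and $\|F(s)\|_{(s)}\le A\langle s\rangle^{-1-2\delta}$, then for $t\le0$
$$
\langle t\rangle^\delta\Big\|\int_{-\infty}^tF(s)\,ds\Big\|_{(t)}\le A\int_{-\infty}^t\langle s\rangle^{-1-\delta}ds\lesssim A\langle t\rangle^{-\delta}.
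$$
In other words, the integral has $Z$ norm $\lesssim A$. Combining this with (16) and (7), we find
$$
\|\Gamma0\|_Z\lesssim\rho^3,\qquad \|\Gamma r-\Gamma\tilde r\|_Z\lesssim\rho^2\|r-\tilde r\|_Z\quad\text{for }\|r\|_Z,\|\tilde r\|_Z\le\rho .
$$
For small $\rho$, the map $\Gamma$ is therefore a contraction of the closed ball of radius $\rho$. Its fixed point satisfies
$$
\|r\|_Z\lesssim\rho^3,\qquad \|r-\Gamma0\|_Z=\|\Gamma r-\Gamma0\|_Z\lesssim\rho^5. \tag{17}
$$

The solution $g=a+r$ has $\|g(t)\|_{(t)}\le3\rho$ and $\|g(t)-a(t)\|_\Sigma\lesssim\rho^3\langle t\rangle^{-\delta}$. By (10), its asymptotic state at $-\infty$ is $u_-$. Its initial value $u_0=\mathcal F^{-1}(\phi+r(0))$ satisfies $\|u_0\|_\Sigma\le2\rho\le\rho_0$ if $\rho_1\le\rho_0/2$. Thus $u_0=W_-(u_-)$. By (17) and (16), in $\Sigma$,
$$
\hat u_0-\phi=r(0)=-i\lambda\int_{-\infty}^0R_s(a(s))\,ds+O(\rho^5)=-i\lambda\int_{-\infty}^0R_s(\phi)\,ds+O(\rho^5).
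$$
In view of (6), this is (B).

For (C), note that $\|u_0-u_-\|_\Sigma\lesssim\rho^3$. So (6) and (8) give
$$
\big\|\widehat{\mu_2(u_0)}-\widehat{\mu_2(u_-)}\big\|_{X_0}\lesssim\rho^5 .
$$
Inserting this bound and (B) into (15) proves (C), with the Fourier transform of the error bounded in $X_0$.

## 5. The asymptotic state determines the solution

Let $\kappa>0$ be a small constant. Suppose that two solutions $g_1,g_2$ of (4) satisfy, for the same $\phi$ and for all $t$ near $-\infty$ (or all $t$ near $+\infty$),
$$
\|g_j(t)\|_{(t)}\le\kappa,\qquad \|g_j(t)-a_\phi(t)\|_2=O(|t|^{-\delta/2}). \tag{18}
$$
By (9), $\|V_tg_j\|_\infty\lesssim\kappa$. Since $V_t$ is unitary on $L^2$,
$$
\|N_t(g_1)-N_t(g_2)\|_2\lesssim\kappa^2|t|^{-1}\|g_1-g_2\|_2 .
$$
For $|t|$ large and $s/t\ge1$, Gronwall's lemma gives
$$
\|(g_1-g_2)(t)\|_2\le(s/t)^{C\kappa^2}\|(g_1-g_2)(s)\|_2 .
$$
Fix $\kappa$ with $C\kappa^2<\delta/2$. Letting $|s|\to\infty$ gives $g_1(t)=g_2(t)$, so $g_1=g_2$.

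If $3\rho_0\le\kappa$, the solutions of Section 3 satisfy (18), by (14). This proves the injectivity in (A) and completes the proof of the Theorem. ∎

The same argument identifies $W_-$ with the operator of [2] on small data in $\mathcal H$. The solution selected in [2, Proposition 3.3] is characterized by $\|g(t)-a_\phi(t)\|_\Sigma=O(|t|^{-1}\log^4|t|)$ as $t\to-\infty$. Since $\|a_\phi(t)\|_{(t)}\le2\|u_-\|_{\mathcal K}$, any such solution satisfies (18), and hence equals ours.

## 6. Sharpness, and the two misprints

This section is not needed for the proof. Assume $\lambda\ne0$, and write $(f,g)=\int f\bar g$.

**The exponent 5 is optimal.** Since $(N_t(g),g)$ is real, (4) conserves the $L^2$ norm. By (2), so do $W_-$, $W_+^{-1}$ and $S$. Write the image of $\varepsilon v$ under any one of them as $\varepsilon v+\varepsilon^3c+e_\varepsilon$, where $c$ is the corrector and $\|e_\varepsilon\|_2=O(\varepsilon^5)$. Expanding the squared norm gives
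$$
\operatorname{Re}(c,v)=0,\qquad \operatorname{Re}(e_\varepsilon,v)=-\tfrac12\varepsilon^5\|c\|_2^2+O(\varepsilon^7). \tag{19}
$$
So the remainder is not $o(\varepsilon^5)$ unless $c=0$. For $v=e^{-x^2/2}$ we have $|U(t)v|^2=\langle t\rangle^{-1}e^{-x^2/\langle t\rangle^2}$, and therefore
$$
(R_t(\hat v),\hat v)=\|U(t)v\|_4^4-\dot\ell(t)\|\hat v\|_4^4=\sqrt{\pi/2}\,\big(\langle t\rangle^{-1}-\dot\ell(t)\big). \tag{20}
$$
Integrating gives $(w_2(v),v)=(\mu_2(v),v)=-i\lambda\sqrt{\pi/2}\,\log2$. All three correctors are thus nonzero for this $v$.

**The sign in $w_2$.** With $+1/|t|$ in place of $-1/|t|$, the first integrand in $w_2$ would be
$$
\mathcal F^{-1}R_t(\hat v)+2|t|^{-1}\mathcal F^{-1}P(\hat v).
$$
By (8), its integral would diverge for every $v\ne0$.

**The factor in $\mu_2$.** With $+\lambda$ in place of $-i\lambda$ before the last integral, (20) would give, for the Gaussian,
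$$
\operatorname{Re}(\mu_2(v),v)=\lambda\sqrt{\pi/2}\int_1^\infty\big(\langle t\rangle^{-1}-t^{-1}\big)\,dt\ne0 .
$$
This contradicts the first identity in (19), which holds for any expansion with remainder $o(\varepsilon^3)$.
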